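\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{pro}[thm]{Problem}
\numberwithin{equation}{section}

\title{Graph manifolds and the Chen-Yang volume conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the form of the large-$r$ asymptotics of the Turaev-Viro invariants $TV_r(M;e^{2\pi i/r})$ for every 3-manifold of zero simplicial volume. This proves the volume conjecture for all graph manifolds, closed or with boundary. We also extend the gluing theorem of Detcherry, Kalfagianni and Marasinghe from Seifert cobordisms to a class that contains every rational homology cobordism of zero volume between two tori.
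\end{abstract}

\maketitle

\section{Introduction}

For odd $r\geq3$, let $TV_r(M)$ be the $\mathrm{SO}_3$ Turaev-Viro invariant of $M$ at $e^{2\pi i/r}$. Our 3-manifolds are compact, connected and oriented, and their boundary components, if any, are tori. The simplicial volume $\Vol(M)$ is the total volume of the hyperbolic pieces of $M$. We call $M$ a \emph{graph manifold} if $\Vol(M)=0$, so connected sums are allowed.

Detcherry, Kalfagianni and Marasinghe \cite[Theorem 4.1]{DKM} showed that gluing a Seifert manifold with at least two boundary components to $M$, along one torus, changes $TV_r(M)$ by at most a polynomial factor when $r$ is coprime to the multiplicities of the exceptional fibers. Their theorem can be iterated along a tree of Seifert pieces, provided that every leaf has a free boundary component. We go beyond this in two ways. The first is a result on all graph manifolds.

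\begin{thm}\label{main}
For every graph manifold $M$ there is an even integer $N$ such that, on each odd residue class modulo $N$, one of the following holds.
\begin{enumerate}[(i)]
\item $TV_r(M)\sim Cr^{\kappa}(\log r)^j$ as $r\to\infty$ in the class, for some $C>0$, $\kappa\in\frac12\Z$ and integer $j\geq0$.
\item $TV_r(M)=0$ for every $r\geq3$ in the class.
\end{enumerate}
The class of $3$ always satisfies (i).
\end{thm}

The second is a gluing theorem with no hypothesis on $M$. Remove from a Seifert manifold the neighborhoods of finitely many regular fibers. In their place glue graph manifolds $W_1,\dots,W_k$ with connected boundary, such that filling $W_i$ along the fiber slope gives a rational homology sphere. We call the result a \emph{grafted Seifert manifold}. When the $W_i$ are solid tori, this construction creates exceptional fibers.

\begin{thm}\label{glue}
Let $G$ be either
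\begin{enumerate}[(a)]
\item a grafted Seifert manifold with at least two boundary components; or
\item a graph manifold with $\partial G=T\sqcup T'$ and $H_*(G,T;\Q)=0$.
\end{enumerate}
Let $M$ be any 3-manifold with non-empty boundary, and let $M'$ be obtained by gluing a component of $\partial G$ to a component of $\partial M$. There are constants $C,K>0$, an integer $N\geq1$ and a set of integers $E$ of density zero such that
$$C^{-1}r^{-K}\,TV_r(M)\leq TV_r(M')\leq Cr^K\,TV_r(M).$$
The upper bound holds for all odd $r$, and the lower bound for all odd $r\notin E$ coprime to $N$.
\end{thm}

Both results bear on the volume conjecture of Chen and Yang \cite{CY}, which Detcherry and Kalfagianni \cite{DK} extended as follows.

\begin{conjecture}\label{conj}
For every 3-manifold $M$,
$$LTV(M):=\limsup_{r\to\infty,\ r\ \mathrm{odd}}\frac{2\pi}{r}\log TV_r(M)=\Vol(M).$$
\end{conjecture}

For graph manifolds, $LTV(M)\leq0$ is proved in \cite{DK}. The difficulty is to exclude exponential decay and eventual vanishing. This was done for link exteriors in $S^3$ \cite{DKY,DK}, and for families of Seifert manifolds by Marasinghe \cite{Mar}. In \cite{DKM} it was done for all Seifert manifolds with boundary, for closed ones with an orientation-reversing involution, and for trees of Seifert pieces with boundary in which at most one leaf has no free boundary component. Theorem \ref{main} settles the remaining cases, including all closed Seifert manifolds and graphs with cycles.

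\begin{cor}\label{zero}
Conjecture \ref{conj} holds for every 3-manifold of zero simplicial volume.
\end{cor}

In positive volume, Kumar and Melby \cite{KuM} studied the conjecture under cabling. Recently Kalfagianni, Marasinghe and Wong \cite{KMW} proved it for the figure-eight exterior glued to a figure-eight or trefoil exterior, by a criterion that uses asymptotic information on colored Jones polynomials. Theorem \ref{glue} needs no such information, but it leaves a boundary component.

\begin{cor}\label{vc}
Suppose that $\frac{2\pi}{r}\log TV_r(M)$ converges to $\Vol(M)$ along the odd integers. If $M'$ is obtained from $M$ by finitely many gluings as in Theorem \ref{glue}, then $LTV(M')=\Vol(M')$.
\end{cor}

The hypothesis holds for the figure-eight exterior \cite{DKY} and for fundamental shadow link exteriors \cite{BDKY}. Here is an application to knots.

\begin{cor}\label{knots}
Conjecture \ref{conj} holds for the exterior of every knot obtained from the figure-eight knot by cablings and connected sums with knots of zero simplicial volume, in any order.
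\end{cor}

To prove Theorem \ref{main} we show that, on a residue class, the Reshetikhin-Turaev invariant of a closed graph manifold agrees with a holomorphic function of $r$. This function has polynomial growth on a sector of opening greater than $\pi$, so it cannot decay exponentially unless it is zero. The agreement is exact down to $r=3$, where the invariant has modulus one. For Theorem \ref{glue} we combine the same analysis with recurrence relations from skein theory.

Exact integral formulas and asymptotic expansions for Seifert manifolds go back to Lawrence and Rozansky \cite{LR}; see also \cite{Han,And}, and \cite{MT} for the root of unity used here. Expansions for negative definite plumbings are given in \cite{YM}. A prototype of our holomorphic interpolation is the continuation of cotangent sums by Bettin and Conrey \cite{BC}. Section \ref{last} describes the cases of the gluing problem that we do not settle.

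\section{TQFT and Turaev-Viro invariants}

\subsection{Preliminaries}
Write $\ee(x)=e^{2\pi ix}$, $r=2m+1$, $\zeta=\ee(1/r)$ and $A=e^{\pi i/r}$. Put $\zeta^{1/2}=-A$, which is an $r$-th root of unity. Let $Z_r$ be the $\mathrm{SO}_3$-TQFT at $A$. Identities between its vectors are understood up to scalars of modulus one. We use the following standard facts \cite{BHMV,Tu}.

\begin{enumerate}[(Z1)]
\item We have $TV_r(M)=\|Z_r(M)\|^2$ \cite{Ro,BP}. If $\partial M\neq\emptyset$, this equals $|Z_r(DM)|$, where $DM$ is the double. Also $Z_r(M\#M')=\eta_r^{-1}Z_r(M)Z_r(M')$, with $\eta_r=2\sin(2\pi/r)/\sqrt r$.

\item An identification of a torus with $\partial(D^2\times S^1)$ gives an orthonormal basis $e_1,\dots,e_m$ of its TQFT space, by coloring the core. We record the vector $\sum_n f(n)\epsilon_n$, where $\epsilon_n=(-1)^{n-1}e_n$, as an odd function $f$ on $\Z/r$. We say that these coordinates are \emph{adapted} to the slope $\partial D^2$. The solid torus has vector $\delta=1_{\{1\}}-1_{\{-1\}}$. Mapping classes act by words in the unitary operators
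$$\sS f(n)=\frac1{\sqrt r}\sum_{k\in\Z/r}\sin\Big(\frac{2\pi nk}r\Big)f(k),\qquad \sT^{\pm1} f(n)=\zeta^{\pm n^2/2}f(n).$$
Here $\sS^2=1$ and $\zeta^{n^2/2}=\ee(\frac{n^2}{2r}+\frac n2)$. Gluing along a torus amounts to applying such a word and contracting.

\item If $\Sigma$ is an orientable surface with $k$ boundary components, then in coordinates adapted to the fiber,
$$Z_r(\Sigma\times S^1)=\sum_{n=1}^m s(n)^{\chi(\Sigma)}\epsilon_n^{\otimes k},\qquad s(n)=\frac2{\sqrt r}\sin\frac{2\pi n}r.$$

\item For $r=3$ the theory has only the trivial color, and $|Z_3(M)|=1$ for every closed $M$.
\end{enumerate}

By the Cauchy-Schwarz inequality, $TV_r$ is submultiplicative under gluing along a torus. For a graph manifold it is bounded by a power of $r$ \cite{DK}. This gives the upper bound in Theorem \ref{glue}.

Let $P$ denote the pair of pants. By geometrization and \cite{Wa}, every graph manifold can be cut along tori into solid tori and copies of $P\times S^1$.

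\subsection{Two results from skein theory}
The passage from skein relations to recurrences in the next lemma is due to Frohman, Gelca and Lofaro \cite{FGL}.

\begin{lem}\label{rec}
Let $\partial Y$ be a single torus, and let $u=Z_r(Y)$. There are integer Laurent polynomials $P_0,\dots,P_D$ in two variables, independent of $r$ and with $P_0\neq0$, such that
$$\sum_{j=0}^DP_j(\zeta^n,A)\,u(n+j)=0\qquad\text{for all } n\in\Z/r.$$
\end{lem}

\begin{proof}
Belletti and Detcherry \cite[Corollary 1.7]{BD} prove that some non-zero element of the Kauffman bracket skein algebra of $\partial Y$, over $\Z[A^{\pm1}]$, vanishes in the skein module of $Y$. Its curve operator kills $u$. By \cite{FG}, the skein algebra has a basis formed by the empty link and elements indexed by $\pm(p,q)\neq(0,0)$. With suitable orientations, these send $u$ to
$$\pm A^{pq}\big(\zeta^{pn}u(n+q)+\zeta^{-pn}u(n-q)\big).$$
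The basis elements thus give linearly independent formal operators, so we obtain a non-trivial relation. A shift of $n$ puts it in the stated form.
\end{proof}

\begin{lem}\label{prime}
Let $\partial W$ be a torus, and let $g=Z_r(W)$ in coordinates adapted to a slope whose filling $Y$ is a rational homology sphere. For all large primes $r$ we have $g(n)\neq0$ whenever $n\not\equiv0$.
\end{lem}

\begin{proof}
Let $\mathcal O=\Z[\zeta,i]$. For a polynomial $x$ in the core $z$ of the filling torus, let $I(x)$ be $\eta_r^{-1}$ times the invariant of $Y$ decorated by $x$. Then $g(n)=\pm\eta_rI(e_n)$. Gilmer, Masbaum and van Wamelen \cite{GMW} show that $(z+2)^j/(1+A)^j$, for $0\leq j<m$, lies in the integral lattice of the torus. Hence $I((z+2)^j)\in(1+A)^j\mathcal O$.

For $1\leq n\leq m$, the element $e_n$ is an integer polynomial in $z+2$ of degree $n-1$ with constant term $\pm n$. So $I(e_n)\equiv\pm nI(1)$ modulo $1+A$. By H.~Murakami \cite{Mu}, $I(1)$ is invertible modulo the proper ideal $(1+A)=(1-\zeta)$ when $r\nmid|H_1(Y)|$. The integer $n$ is also invertible modulo this ideal.
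\end{proof}

\section{Weighted Gauss sums}

Let $\varphi$ be a rational polynomial of degree at most two on $\R^d$, where $d\geq0$. Let $\ell$ be a real linear form and $p$ a complex polynomial. Consider
\begin{equation}\label{theta}
\Theta_{p,\varphi,\ell}(r)=\sum_{n\in\{0,\dots,r-1\}^d}p(n/r)\,\ee\big(r\varphi(n/r)+\ell(n/r)\big).
\end{equation}
Let $\cG$ be the complex span of the sequences $r^{k/2}\ee(c/r)\Theta_{p,\varphi,\ell}(r)$, with $k\in\Z$ and $c\in\R$. Let $\cG_0$ be the span of those with $\ell=0$.

Neither space grows if we let a variable run over $0<n<r$, over $0\leq n<vr$, or over a residue class modulo a fixed $v$. Indeed, we can subtract the terms with $n=0$, split the range into $v$ blocks, or expand in characters. The main result of this section is the following.

\begin{thm}\label{gauss}
For $\Theta\in\cG$ there is an integer $N$ such that, on each residue class modulo $N$, either $\Theta(r)\sim Cr^\kappa(\log r)^j$ with $C\neq0$, $\kappa\in\frac12\Z$ and $j\in\Z_{\geq0}$, or $\Theta(r)=0$ for all large $r$. If $\Theta\in\cG_0$, then in the second case $\Theta(r)=0$ for every $r\geq1$ in the class.
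\end{thm}

The last assertion fails in $\cG$, as the sum $\sum_{n=0}^{r-1}\zeta^{3n}$ shows.

We first study the corresponding integrals. For a face $F$ of $[0,1]^d$ and $\omega\in\C^d$, set
$$I_F(r,\omega)=\int_F\ee(r\varphi(u))\,e^{\omega\cdot u}\,du.$$
The facets of $F$ are denoted by $F_i$, and their outward unit normals by $\mathbf n_i$. In the next two lemmas the constants depend only on $d$ and $\varphi$.

\begin{lem}\label{interp}
There are a finite set $\cC\subset\Q$, constants $C,\varepsilon_0>0$, and holomorphic functions $f_c(b,\eta)$ on $\{\re b>\frac12,\ |\im\eta|<\varepsilon_0\}\subset\C\times\C^d$, such that $I_F(b^2,b\eta)=\sum_{c\in\cC}\ee(cb^2)f_c(b,\eta)$ and
\begin{equation}\label{mod}
|f_c(b,\eta)|\leq C(1+|b|)^C\exp\big(C|\re\eta|\re b+C|\im\eta|\,|b|\big).
\end{equation}
\end{lem}

\begin{proof}
Call a holomorphic function \emph{moderate} if it satisfies a bound of the form (\ref{mod}). This property is preserved by multiplication by $b^{\pm1}$ and by $e^{b\eta\cdot v}$ for real $v$. We argue by induction on $k=\dim F$, decreasing $\varepsilon_0$ when needed. The case $k=0$ is clear.

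\emph{Case 1.} Suppose that $\varphi$ has no critical point on the affine span of $F$. Then $\partial_\xi\varphi\equiv1$ on this span for some real vector $\xi$ tangent to it. The divergence theorem gives
$$b\,(2\pi ib+\eta\cdot\xi)\,I_F=\sum_i(\xi\cdot\mathbf n_i)\,I_{F_i}.$$
Since $|2\pi ib+\eta\cdot\xi|\geq2\pi\re b-\varepsilon_0|\xi|\geq1$ for small $\varepsilon_0$, we may divide.

\emph{Case 2.} Suppose that there is a critical point $u_0$. We may take it rational. Put $c_0=\varphi(u_0)$, and let $Q$ be the quadratic part of $\varphi$. For $b>0$,
$$J(b):=b^k\ee(-c_0b^2)e^{-b\eta\cdot u_0}I_F(b^2,b\eta)=\int_{b(F-u_0)}\ee(Q(x))e^{\eta\cdot x}dx.$$
Only the domain of the last integral depends on $b$. Therefore
$$J'(b)=b^{k-1}\ee(-c_0b^2)e^{-b\eta\cdot u_0}\sum_ih_iI_{F_i}(b^2,b\eta),$$
where $h_i$ is the constant value of $(u-u_0)\cdot\mathbf n_i$ on $F_i$. This identity extends to complex $b$. By induction, $J'$ is a finite sum of terms $\ee(\gamma b^2)g(b,\eta)$ with $\gamma\in\Q$ and $g$ moderate.

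Each term has a primitive $\ee(\gamma b^2)\tilde g$ with $\tilde g$ moderate. If $\gamma=0$, integrate $g$ along the segment from $1$ to $b$. If $\gamma\neq0$ has sign $\sigma$, take
$$\tilde g(b,\eta)=-i\sigma\int_0^\infty\ee\big(\gamma(2i\sigma bt-t^2)\big)\,g(b+i\sigma t,\eta)\,dt.$$
The first factor has modulus at most $e^{-2\pi|\gamma|t}$. The real part of $b+i\sigma t$ is constant, so the bound on $g$ grows along the path only by a factor $(1+t)^Ce^{C\varepsilon_0t}$. Thus $\tilde g$ is moderate when $\varepsilon_0$ is small.

Finally, $J$ differs from the sum of these primitives by a function of $\eta$. Evaluation at $b=1$ shows that this function is moderate too.
\end{proof}

We say that a function $f$ of $r\geq1$ has a \emph{Gevrey expansion with constants $(\rho,R)$} if there are a finite set $\cC\subset\Q$ and polynomials $a_{c,n}$ such that, for all integers $\nu\geq0$,
$$\Big|f(r)-\sum_{c\in\cC}\sum_{0\leq n<\nu}\ee(cr)\,a_{c,n}(\log r)\,r^{-n/2}\Big|\leq\rho R^\nu\nu^{\nu/2}r^{1/4-\nu/2}.$$
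Expansions of oscillatory integrals in powers and logarithms are classical \cite{Mal}. We need one that is uniform in $\omega$.

\begin{lem}\label{gevrey}
The function $I_F(r,\omega)$ has a Gevrey expansion with constants $(Ce^{C|\omega|},C)$, with $\cC$ independent of $\omega$. Each $a_{c,n}$ has degree at most $d$, and its coefficients are entire functions of $\omega$ that are $O_n(e^{C|\omega|})$.
\end{lem}

\begin{proof}
On the span of each face $F$ choose rational affine coordinates $x_1,\dots,x_k$ and $c_F\in\Q$ such that $\varphi-c_F$ is either a quadratic form, or $x_1$ plus a quadratic form in $x_2,\dots,x_k$. Let $V=\sum x_i\partial_i$ in the first case, and add $x_1\partial_1$ to it in the second. Then $V\varphi=2(\varphi-c_F)$. Let $\cC$ be the set of all $c_F$. Fix $\tau\in(0,1)$ smaller than a quarter of every gap in $\cC$.

Let $\cN_k$ be the Banach space of series $\sum_{n\geq0}\sum_{l\leq k}a_{nl}t^{n/2}(\log t)^l$ with finite norm $\sum|a_{nl}|\tau^{n/2}$. Let $p$ be a polynomial of degree $j$ whose coefficients have absolute values summing to at most $1$. Put
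$$\mu(t)=\mu_{F,p}(t)=\int_{F\cap\{\varphi\leq t\}}p\,du.$$
This function is bounded by $C^{j+1}$, and it is constant on the two unbounded components of $\R\setminus\cC$. We claim that:
\begin{enumerate}[(a)]
\item For $c\in\cC$, the functions $\mu(c\pm t)$ on $0<t\leq\tau$ belong to $\cN_{\dim F}$, with norm at most $C^{j+1}$.
\item $\mu$ extends holomorphically to the vertical strip over each component of $\R\setminus\cC$. It is bounded by $C^{j+1}$ where $|\im t|\leq\tau$ and $\mathrm{dist}(t,\cC)\geq\tau/2$.
\end{enumerate}

We use induction on $\dim F$; for a vertex, $\mu$ is a step function. An affine change of coordinates costs a factor $C^{j+1}$, so we may assume that $p$ is a monomial in the $x_i$. Then $\mathrm{div}(pV)=\kappa p$ for an integer $1\leq\kappa\leq2j+d+1$. Apply the divergence theorem to $\chi(\varphi)pV$, for test functions $\chi$, and integrate once in $t$. This gives
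$$\kappa\mu-2(t-c_F)\mu'=\mu_\partial,\qquad \mu_\partial:=\sum_i\mu_{F_i,(V\cdot\mathbf n_i)p}.$$
By induction, $\mu_\partial$ satisfies (a) and (b). Away from $c_F$ we have
$$\mu(t)=(t-c_F)^{\kappa/2}\Big(\alpha-\frac12\int_{t_0}^t(x-c_F)^{-\kappa/2-1}\mu_\partial(x)\,dx\Big).$$
Taking $t_0$ to be the midpoint of a bounded component gives (b). Taking $t_0=c$ gives (a) when $c\neq c_F$. Indeed, the power functions have norm at most $C^\kappa$ near $c$, multiplication by them and integration are bounded on $\cN_k$, and $\alpha$ is controlled by evaluation at $c\pm\tau$.

If $c=c_F$, the differential operator sends $t^{n/2}q(\log t)$ to $t^{n/2}((\kappa-n)q-2q')(\log t)$. For $n\neq\kappa$ it has a uniformly bounded inverse on polynomials $q$ of degree at most $d$. For $n=\kappa$ we integrate, which raises the degree by one. This gives a particular solution with the required norm. The function $\mu(c\pm t)$ differs from it by a multiple of $t^{\kappa/2}$, which is controlled by evaluation at $t=\tau$. The claim follows.

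Now sum over the Taylor series of $e^{\omega\cdot u}$. The function $\mu$ attached to this amplitude satisfies (a) and (b) with the bound $Ce^{C|\omega|}$. Integrate $I_F=\int\ee(rt)\,d\mu(t)$ by parts, and push each interval of $\R\setminus\cC$ up to height $\tau/2$. We obtain
$$I_F=2\pi r\sum_{c\in\cC}\ee(cr)\int_0^{\tau/2}e^{-2\pi rx}H_c(x)\,dx+O\big(re^{C|\omega|-\pi\tau r}\big).$$
Here $H_c(x)$ is the difference at $c+ix$ of the continuations of $\mu$ from the right and from the left. It lies in $\cN_d$, with norm at most $Ce^{C|\omega|}$.

Replace $H_c$ by the terms of its series with $n<\nu$, and extend the integral to infinity. The terms integrate to $r^{-n/2}$ times polynomials in $\log r$. The error is at most
$$Ce^{C|\omega|}\,r\int_0^\infty e^{-2\pi rx}(2x/\tau)^{\nu/2}(x^{1/4}+x^{-1/4})\,dx.$$
This, like the exponentially small term above, is at most $e^{C|\omega|}C^{\nu+1}\nu^{\nu/2}r^{1/4-\nu/2}$.
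\end{proof}

The last ingredient is a uniqueness theorem of Carlson type.

\begin{lem}\label{carlson}
Let $f$ be holomorphic and polynomially bounded on $\{r:\re\sqrt r>\frac12,\ |r|>r_0\}$. If $f$ decays exponentially along an arithmetic progression $a+Nn$, then $f\equiv0$.
\end{lem}

\begin{proof}
We may take $a$ large. Then, for large $K$, the function $h(z)=f(a+Nz)/(z+2)^K$ is holomorphic and $O(|z|^{-2})$ on the sector $\Delta=\{|\arg(z+1)|\leq3\pi/4\}$. The function $H(t)=\frac1{2\pi i}\int_{\partial\Delta}e^{zt}h(z)\,dz$ is real analytic on $(0,\infty)$ and is $O(e^{-t})$. By Cauchy's formula, $h(z)=\int_0^\infty e^{-zt}H(t)\,dt$ for $\re z>-1$. Hence
$$\sum_{n\geq0}h(n)x^n=\int_1^\infty\frac{H(\log y)}{y-x}\,dy\qquad(|x|<1).$$
The left side is holomorphic on a disk of radius greater than $1$. The right side jumps by $2\pi iH(\log x)$ across $x>1$. So $H$ vanishes on an interval, and therefore identically. Thus $h\equiv0$, and $f\equiv0$ because its domain is connected.
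\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
The sum (\ref{theta}) is $p(\partial_z)$ applied at $z=2\pi i\ell$ to
$$\Theta(r,z)=\sum_{n\in\{0,\dots,r-1\}^d}\ee(r\varphi(n/r))\,e^{z\cdot n/r}.$$
Write $\varphi(u)=\varphi(0)+\theta\cdot u+Q(u)$, with $Q(u)=\frac12u\cdot Bu$ and $B$ symmetric. We assume that $|z|\leq r$.

\emph{Step 1: Reduction to integrals.} Let $0<\varepsilon<\frac12$. Let $f$ be entire and $O(e^{C|\im x|})$ on the strip $-1\leq\re x\leq r$. For every integer $\Lambda>C$ we have the Abel-Plana formula
\begin{align*}
\sum_{n=0}^{r-1}f(n)={}&\sum_{|k|<\Lambda}\int_{-\varepsilon}^{r-\varepsilon}f(x)\ee(kx)\,dx\\
&+\sum_{v=0,1}\ \sum_{\sigma=\pm1}(-1)^vi\sigma\int_0^\infty f(vr-\varepsilon+i\sigma y)\,\psi_\sigma(y)\,dy,
\end{align*}
where $\psi_\sigma(y)=\ee(-\sigma\Lambda\varepsilon)e^{-2\pi\Lambda y}/(1-\ee(-\sigma\varepsilon)e^{-2\pi y})$. To prove it, integrate $f(x)/(\ee(x)-1)$ around the strip between $-\varepsilon$ and $r-\varepsilon$, and remove the first terms of the geometric series on each half of the contour.

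Since $\im(r\varphi(x/r))=\nabla\varphi(\re x/r)\cdot\im x$, the formula applies in each variable of $\Theta(r,z)$, with $C$ independent of $r$. In a resulting term, call a variable \emph{interior} if it comes from the first line, and \emph{terminal} otherwise.

We use cutoffs from a list $\Lambda_1<\dots<\Lambda_{2^d-1}$, chosen in Step 3. Use the middle one for the first variable. In the terms where that variable is interior, treat the other variables recursively with the upper half of the list. In the terms where it is terminal, use the lower half. By induction, in every term \emph{each terminal cutoff is larger than each interior cutoff}.

Fix a term. The values $v$ of its terminal variables determine a face $F$ of $[0,1]^d$. Its interior frequencies form a vector $k\in\Z^d$, with zeros in the terminal positions. The argument of the summand is $x=ru+a$, with $u\in F$ and $a=-\varepsilon\mathbf 1+i\hat y$. Here $\mathbf 1=(1,\dots,1)$, and $\hat y$ has entries $\sigma_jy_j$ in the terminal positions and $0$ elsewhere. We have
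$$r\varphi(x/r)=r\varphi(u)+(Bu+\theta)\cdot a+Q(a)/r.$$
So the term is a constant times
\begin{equation}\label{term}
r^{\dim F}\int_{y\geq0}\Psi(y)\,\ee(\theta\cdot a)\,e^{q/r}\,I_F(r,z+2\pi iBa)\,dy.
\end{equation}
Here $q=2\pi iQ(a)+z\cdot a$, the function $\Psi$ is the product of the terminal kernels, and $I_F$ is taken with the phase $\varphi(u)+k\cdot u$.

\emph{Step 2: Estimates.} Put $r=b^2$, substitute $y=bw$, and apply Lemma \ref{interp} with
$$\eta=-2\pi B\hat w+(z-2\pi i\varepsilon B\mathbf 1)/b.$$
Then (\ref{term}) becomes a finite sum $\sum_c\ee(cr)\Phi_c(b,z)$, where $\Phi_c$ is an integral over real $w\geq0$. We now let $b$ be complex, with $\re b>\frac12$ and $|z|<\varepsilon_1|b|$. If $\varepsilon$ and $\varepsilon_1$ are small, then $|\im\eta|<\varepsilon_0$, and the integrand is holomorphic in $(b,z)$.

The term $-b^2Q(\hat w)$ of $Q(a)$ contributes a factor of modulus one to $e^{q/r}$. Together with (\ref{mod}), this bounds the integrand, apart from $\Psi$, by
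$$C(1+|b|)^Ce^{C|z|}\exp(C_1|w|\re b).$$
Also $|\psi_\sigma(bw_j)|\leq C_\varepsilon|b|\exp(-2\pi\Lambda w_j\re b)$. Indeed, the denominator of $\psi_\sigma$ is bounded below when $w_j|b|\leq\varepsilon/2$, and otherwise $w_j\re b\geq\varepsilon/(4|b|)$.

Next let $r$ be real and let $z$ range over a compact set. Then $\re(q/r)\leq C(1+|y|)$ and $|q|\leq R(1+|y|)^2$ for some $R$. Hence $|q|^j/j!\leq R^j(2j)^je^{1+|y|}$. Multiply the Taylor expansion of $e^{q/r}$ by the expansion of Lemma \ref{gevrey}, using $(2j)^j(\nu-2j)^{(\nu-2j)/2}\leq\nu^{\nu/2}$. We find that the integrand of (\ref{term}), apart from $\Psi$, has a Gevrey expansion with constants $(C'e^{C_2|y|},R')$. Its coefficients are $O_n(e^{C_2|y|})$.

\emph{Step 3: Choice of parameters.} The rates $C_1$ and $C_2$ depend only on $\varphi$ and $k$. They do not depend on $\varepsilon$ or on the terminal cutoffs. Set $\Lambda_0=1$, and choose each $\Lambda_{i+1}$ larger than $\Lambda_i$, than the constant of Step 1, and than these rates for all $k$ with entries smaller than $\Lambda_i$ in absolute value. Then choose $\varepsilon$ and $\varepsilon_1$. In every term, the decay of $\Psi$ now beats the growth of the other factors.

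It follows that each $\Phi_c$ is holomorphic and bounded by $C(1+|b|)^Ce^{C|z|}$. It also follows that $r^{-d}\Theta(r,z)$ has a Gevrey expansion. We apply $p(\partial_z)$ by Cauchy's formula on a small polydisk around $2\pi i\ell$. This polydisk lies in $\{|z|<\varepsilon_1|b|\}$ for large $|b|$, and for \emph{all} $b$ with $\re b>\frac12$ if $\ell=0$.

\emph{Step 4: Conclusion.} Take linear combinations, including the factors $r^{k/2}\ee(c/r)$. Let $N$ be a common denominator of all the frequencies $c$ in the factors $\ee(cr)$, and fix a residue class modulo $N$. On this class those factors are constant, so we have shown two things.

First, $\Theta(r)=f(r)$ for $r>r_0$, with $f$ as in Lemma \ref{carlson}, and we may take $r_0=0$ if $\Theta\in\cG_0$. Second, for some $K$, the sequence $r^{-K}\Theta(r)$ has a Gevrey expansion with no oscillating factors, say with constants $(\rho,R)$.

If a coefficient of this expansion is non-zero, the first such coefficient gives the asserted asymptotics. Otherwise the choice $\nu=\lfloor r/(4R^2)\rfloor$ shows that $\Theta$ decays exponentially on the class. Then $f\equiv0$ by Lemma \ref{carlson}.
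\end{proof}

\section{TQFT invariants of graph manifolds}

We now show that the invariants of prime graph manifolds lie in the smaller space $\cG_0$. The first lemma is the usual Gauss sum computation for an exceptional fiber; compare \cite{Je,Han}.

\begin{lem}\label{fiber}
Consider a fibered solid torus whose core has multiplicity $p\geq1$. In coordinates adapted to the fiber, its vector is a fixed linear combination of functions
$$r^{-1/2}\,\ee(c/r)\,\ee\Big(r\varphi(n/r)\pm\frac n{pr}\Big),$$
for all odd $r\geq 3$. Here $c\in\Q$, and $\varphi$ is a rational polynomial of degree at most two. Up to a universal sign, its quadratic coefficient is half the contribution of the solid torus to the Euler number.
\end{lem}

\begin{proof}
A continued fraction expansion writes the vector as $\sT^{a_0}\sS\sT^{a_1}\sS\cdots\sT^{a_l}\sS\delta$, with $a_1,\dots,a_l\geq2$. For $l=0$ the claim is immediate. Otherwise let $B$ be the tridiagonal matrix with diagonal $(a_1,\dots,a_l)$ and adjacent entries $1$. Then $\det B=p$ and $(B^{-1})_{1l}=\pm1/p$. The contribution to the Euler number is $\pm(a_0-(B^{-1})_{11})$.

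Up to a constant, the vector is
$$r^{-(l+1)/2}\zeta^{a_0n^2/2}\sum_\pm\pm\sum_{k\in(\Z/r)^l}\ee\Big(\frac{k\cdot Bk}{2r}+k\cdot x_\pm\Big),$$
where $x_\pm=\frac12(a_1,\dots,a_l)+(n\mathbf u_1\pm\mathbf u_l)/r$ and the $\mathbf u_i$ are the standard basis vectors. The summand is $r$-periodic in $k$. By Gauss reciprocity, the inner sum equals
$$r^{l/2}p^{-1/2}\ee(l/8)\sum_{j\in\Z^l/B\Z^l}\ee\Big(-\frac r2(x_\pm+j)\cdot B^{-1}(x_\pm+j)\Big).$$
Expanding the exponent gives the result.
\end{proof}

\begin{prop}\label{homog}
For every closed prime graph manifold $M$ there is $\Theta\in\cG_0$ with $|Z_r(M)|=|\Theta(r)|$ for all odd $r\geq3$.
\end{prop}

\begin{proof}
For $S^2\times S^1$ take $\Theta=1$. Otherwise $M$ is aspherical or spherical.

\emph{Case 1.} Suppose that $M$ is aspherical. Cut it along incompressible tori into Seifert pieces. Their bases have orbifold Euler characteristic $\chi^{\rm orb}\leq0$. We can make the bases orientable by cutting out M\"obius bands. This does not change $\chi^{\rm orb}$, and the manifold over a M\"obius band also fibers over a disk with two cone points of order two, for which $\chi^{\rm orb}=0$.

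Write each piece $v$ as $\Sigma_v\times S^1$ together with fibered solid tori of multiplicities $p_i\geq1$. Put $d_v=-\chi(\Sigma_v)$. The inequality $\chi^{\rm orb}\leq0$ says that $\sum_i1/p_i\leq d_v$.

Apply (Z2), (Z3) and Lemma \ref{fiber}. Each piece contributes a variable $0<n_v<r$, since a sum of an even function over $1\leq n\leq m$ is half its sum over $0<n<r$. The gluing words, which we may assume to contain $\sS$, contribute further variables modulo $r$. Thus $Z_r(M)$ is a linear combination, with coefficients that are constant multiples of $r^{k/2}\ee(c/r)$, of sums
\begin{equation}\label{state}
\sum_n\ee(r\varphi(n/r))\prod_v\frac{\ee(\lambda_vn_v/r)}{\sin^{d_v}(2\pi n_v/r)},\qquad\lambda_v=\sum_i\pm\frac1{p_i}.
\end{equation}
In particular $|\lambda_v|\leq d_v$.

Let $L$ be a denominator of $\lambda_v$, and put $z=\ee(n_v/(Lr))$. The factor at $v$ is a constant times $z^{L\lambda_v}/(z^L-z^{-L})^{d_v}$. This rational function is bounded at $0$ and $\infty$. By partial fractions, it is a linear combination of $1$ and powers of $(1-\omega z)^{-1}$, where $\omega^{2L}=1$. As $r$ is odd and $0<n_v<r$, we have $\omega z\neq1$, while $(\omega z)^{2Lr}=1$. So
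$$\frac1{1-\omega z}=-\frac1{2Lr}\sum_{k=0}^{2Lr-1}k\,\omega^k\,\ee\Big(\frac{n_vk}{Lr}\Big).$$
Substituting this for each factor, with a new variable $k$ each time, shows that (\ref{state}) agrees with an element of $\cG_0$.

\emph{Case 2.} Suppose that $M$ is spherical. Then it fibers over $S^2$ with non-zero Euler number. Formula (\ref{state}) holds with a single variable $n$, and the quadratic coefficient $\alpha$ of $\varphi$ is non-zero. The partial fraction expansion may now contain a Laurent polynomial in $z$. So we must also treat sums
$$\sum_{0<n<r}\ee\big(r\varphi(n/r)+\lambda n/r\big),\qquad\lambda\in\Q.$$
With $\sigma=\lambda/(2\alpha)$, such a sum is a constant times $\ee(-\alpha\sigma^2/r)\sum_n\ee(r\varphi(\frac{n+\sigma}r))$. Let $v$ be a denominator of $\sigma$, and put $k=v(n+\sigma)$. Then $k$ runs over a residue class modulo $v$ in the range $v\sigma<k<vr+v\sigma$.

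Replacing this range by $0\leq k<vr$ gives an element of $\cG_0$. The replacement adds or subtracts a fixed list of terms, in each of which $k$ or $k-vr$ is constant. These are constant multiples of $\ee(cr)\ee(c'/r)$ with $c\in\Q$, so they lie in $\cG_0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is closed and prime, the dichotomy follows from (Z1), Proposition \ref{homog} and Theorem \ref{gauss}. It passes to connected sums by (Z1), since $\eta_r\sim4\pi r^{-3/2}$. If $M$ has boundary, we apply the closed case to the graph manifold $DM$ and use $TV_r(M)=|Z_r(DM)|$. Finally, $TV_3(M)=1$ by (Z4), so the class of $3$ cannot satisfy (ii).
\end{proof}

\section{Gluing theorems}

In this section $W$ is a graph manifold with connected boundary. We fix a slope on $\partial W$ whose filling is a rational homology sphere, and put $g=Z_r(W)$ in adapted coordinates. For $\sigma\in\Q$ and $r$ coprime to its denominator, we regard $\sigma$ as an element of $\Z/r$. The phrase \emph{for admissible $r$} means: for all large odd $r$ coprime to some fixed integer. The exponent $K$ may grow from line to line.

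We do not prove a lower bound on $|g(n)|$ for every $n$. Instead we show that $g$ is large at enough points, and use Lemma \ref{rec} to reach those points.

\subsection{Rational colors}
Every torus in $W$ separates, so its pieces $D^2\times S^1$ and $P\times S^1$ form a tree. By (Z2) and (Z3), $g$ is obtained from copies of $\delta$ by the operations
\begin{equation}\label{ops}
f\mapsto\sS f,\qquad f\mapsto\sT^{\pm1}f,\qquad(f_1,f_2)\mapsto f_1f_2/s,
\end{equation}
where the last function is $0$ at $n=0$.

\begin{lem}\label{rational}
For each non-zero $\sigma\in\Q$ there is $K$ such that $|g(\sigma)|\geq r^{-K}$ for admissible $r$.
\end{lem}

\begin{proof}
We have $\delta(n)=\frac1r\sum_{k=0}^{r-1}\zeta^{nk}(\zeta^{-k}-\zeta^k)$ and, for $n\not\equiv0$,
$$\frac1{\sin(2\pi n/r)}=\frac{2i}r\sum_{k=0}^{r-1}k\,\zeta^{n(2k+1)}.$$
We may use the right side at $n=0$ too, since there it is multiplied by $f_1(0)f_2(0)=0$. By (\ref{ops}), $g(n)$ is therefore a linear combination of sums
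$$r^{j/2}\sum_kp(k/r)\,\ee\big(r\varphi(n/r,k/r)+\ell(n/r,k/r)\big).$$
Fix the class of $r$ modulo the denominator of $\sigma$. Then $\sigma$ is represented by the integer $n=xr+\sigma$, for a fixed $x\in\Q$. Substituting this value shows that $g(\sigma)$ agrees on the class with an element of $\cG$.

Apply Theorem \ref{gauss}. Each residue class coprime to the resulting modulus contains arbitrarily large primes. At these primes $g(\sigma)\neq0$, by Lemma \ref{prime}. So each of these classes falls in the first case of the theorem.
\end{proof}

\subsection{Propagation}
For $a\in\frac12\Z$ and $b,c\in\Z$, put $U_{a,b,c}f(n)=\zeta^{a+bn}f(n+c)$. These operators form a group. A \emph{binomial} is an operator $1-U_{a,b,c}$ with $(b,c)\neq(0,0)$. A family $f$ of functions on $\Z/r$, one for each odd $r$, has \emph{finite length} if it is killed by a product of binomials independent of $r$. Its length is the least number of factors needed.

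\begin{lem}\label{length}
For every $D\geq1$, the family $h(n)=g(n+1)\cdots g(n+D)$ has finite length.
\end{lem}

\begin{proof}
Conjugation by an operator $U$, by $\sT$, or by the discrete Fourier transform takes binomials to binomials. So these operators preserve length, and $\sS$ preserves the length of odd families. The family $\delta$ is killed by $(1-U_{1,1,0})(1-U_{-1,1,0})$. If $f(0)=0$, then $(1-U_{0,2,0})(f/s)$ is a scalar multiple of $U_{0,1,0}f$, so division by $s$ preserves finite length. By (\ref{ops}), it remains to treat products. We first treat sums.

Let $f$ have finite length, and let $\beta$ be the first binomial to act in a shortest product killing $f$. For a linear combination of families $U_if$, consider the binomials $U_i\beta U_i^{-1}$. They have the same $(b,c)$, so they commute. Their product sends the combination to a linear combination of families $U\beta f$. By induction on the length of $f$, every such combination has finite length. Now let $f'$ also have finite length. A product killing $f$ sends $f+f'$ to a combination of families $Uf'$. Hence $f+f'$ has finite length.

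For $ff'$ we use induction on the sum of the lengths. Let $1-U$ and $1-U'$ be the first binomials acting on $f$ and $f'$. If $U$ has shift $c=0$, then $(1-U)(ff')=((1-U)f)f'$, and we are done. The same applies to $U'$.

Otherwise, choose non-zero integers $i,j$ such that $U^i$ and $U'^j$ have the same shift. There is $U''$ with this shift such that $U''(ff')=(U^if)(U'^jf')$. Then
$$(1-U'')(ff')=\big((1-U^i)f\big)f'+(U^if)\big((1-U'^j)f'\big).$$
The family $(1-U^i)f$ is a combination of the shorter families $U^k(1-U)f$, and similarly for $f'$. So the right side has finite length.
\end{proof}

\begin{lem}\label{propagate}
If $h$ has finite length, there are a finite set $\Sigma\subset\Q$ and constants $L,K$ with the following property for admissible $r$. Let $J$ be an interval of at most $r$ integers, none congruent to an element of $\Sigma$. For every $[n_0,n_0+2L]\subset J$,
$$\max_J|h|\leq r^K\max_{[n_0,n_0+2L]}|h|.$$
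\end{lem}

\begin{proof}
Write $h_0=h$ and $h_j=(1-U_{a_j,b_j,c_j})h_{j-1}$, with $h_k=0$. Take $L\geq\sum|c_j|$, and let $\Sigma$ consist of the numbers $-a_j/b_j$ for which $c_j=0$. Let $\rho$ be the maximum on the right.

If $c_j=0$, the multiplier $1-\zeta^{a_j+b_jn}$ has modulus at least $1/r$ on $J$. So $\max_J|h_{j-1}|\leq r\max_J|h_j|$. If $c_j\neq0$, then $|h_{j-1}|\leq2^{j-1}\rho$ within distance $|c_j|$ of $n_0+L$. Moving from these points in steps of size $|c_j|$ gives
$$\max_J|h_{j-1}|\leq2^{j-1}\rho+r\max_J|h_j|.$$
Descending induction on $j$ finishes the proof.
\end{proof}

\subsection{Small values of a coefficient}
The counting argument in the next lemma is Jarn\'ik's, for lattice points on a convex curve.

\begin{lem}\label{small}
Let $P_0$ be a non-zero Laurent polynomial in two variables. There are a finite set $\Sigma\subset\Q$, a constant $K$ and a set $E$ of density zero such that $|P_0(\zeta^n,A)|\geq r^{-K}$ whenever $r\notin E$ is admissible and $n$ is not congruent to an element of $\Sigma$.
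\end{lem}

\begin{proof}
For small $t>0$, Puiseux's theorem gives
$$P_0(X,\ee(t/2))=c(t)X^j\prod_i(X-z_i(t)),$$
with $c\not\equiv0$ analytic and each $z_i$ a convergent Puiseux series. Put $X=\zeta^n$ and $t=1/r$. A factor with $|z_i(t)|\not\to1$ is bounded below. For any other factor we can write $z_i(1/r)=\ee(\psi(r)/r)$, where $\psi(r)=\alpha r+\cdots$ is a convergent series in decreasing rational powers of $r$. It suffices to bound the distance from $n-\psi(r)$ to $r\Z$ below by a power of $r$. This is clear if $\im\psi\not\equiv0$, so assume that $\psi$ is real.

Suppose that $\psi$ is not affine. Then $|\psi''(r)|\asymp r^{-a}$ for some $a>1$. Let $r_1<r_2<r_3$ be integers in $[R,2R]$ such that each $\psi(r_i)$ is within $R^{-a-2}$ of an integer $n_i$. The determinant with rows $(1,r_i,n_i)$ is an integer, and it equals
$$\tfrac12\psi''(\xi)\prod_{i<j}(r_j-r_i)+O(R^{-a-1})$$
for some $\xi\in[R,2R]$. For large $R$ it is non-zero, which forces $r_3-r_1\gg R^{1/3}$. So there are only $O(R^{2/3})$ such values of $r$ in $[R,2R]$. We put them in $E$.

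Suppose that $\psi(r)=\alpha r+\beta$. If $\alpha$ is irrational, the integers $r$ with $\psi(r)$ within $1/r$ of $\Z$ have density zero, by equidistribution. We put them in $E$. If $\alpha$ is rational, the distance in question is either zero or bounded below. It is zero only if $\beta\in\Q$ and $n\equiv\beta$. We put such $\beta$ in $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}
Glue $W$ to a boundary component of $P\times S^1$, matching the chosen slope with the fiber. Call the result an \emph{elementary graft}.

\begin{prop}\label{elementary}
The lower bound of Theorem \ref{glue} holds when $G$ is an elementary graft.
\end{prop}

\begin{proof}
Use coordinates adapted to the fiber on the gluing torus $T\subset\partial M$. Write $Z_r(M)=\sum_n\epsilon_n\otimes v(n)$, where $v(n)$ belongs to the TQFT space of $\partial M\setminus T$.

Double $M$ along $\partial M\setminus T$, and attach $P\times S^1$ to the two copies of $T$, matching the fiber slopes. The resulting manifold $Y$ has one boundary torus. By (Z3), its vector is $u(n)=\|v(n)\|^2/s(n)$, and
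$$TV_r(M)=\sum_{n=1}^m|u(n)|\,|s(n)|,\qquad TV_r(M')=\sum_{n=1}^m\frac{|u(n)|\,|g(n)|^2}{|s(n)|}.$$
Let $n_0$ maximize $|u|$. We may assume that $u(n_0)\neq0$, so $n_0\not\equiv0$. Since $|s|\leq2/\sqrt r$, it suffices to find $n$ with
\begin{equation}\label{goal}
|u(n)|\,|g(n)|^2\geq r^{-K}|u(n_0)|.
\end{equation}

Take the recurrence for $u$ from Lemma \ref{rec}. We may assume that $D\geq1$, by allowing zero coefficients. Put $h(n)=g(n+1)\cdots g(n+D)$. Let $\Sigma$ contain $0$, the set of Lemma \ref{propagate} for $h$, and the set of Lemma \ref{small} for $P_0$. Let $E$ be the set given by Lemma \ref{small}, and let $r\notin E$ be admissible. Call an integer \emph{special} if it is congruent to an element of $\Sigma$. Take the constant $L$ of Lemma \ref{propagate} larger than $\max_{\sigma\in\Sigma}|\sigma|$.

\emph{Case 1.} Suppose that $[n_0,n_0+2L]$ contains a special integer. Then $n_0$ is congruent to a non-zero member of a fixed finite set of rationals. By Lemma \ref{rational}, (\ref{goal}) holds with $n=n_0$.

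\emph{Case 2.} Suppose that it contains none. Let $J$ be the maximal interval that contains it and has no special integer. If $q$ is a common denominator of $\Sigma$, every special integer has the form $\sigma+jr/q$ with $\sigma\in\Sigma$ and $j\in\Z$. By the choice of $L$, the two special integers bounding $J$ have different $j$. So $J$ has length at least $r/q-O(1)$.

For every integer $j$ there is $1\leq i\leq3q$ such that $(i+jr)/(3q)$ is an integer. Thus $J$ contains an integer congruent to one of the positive rationals $i/(3q)$. At this point $|h|\geq r^{-K}$, by Lemma \ref{rational}. Lemmas \ref{length} and \ref{propagate} then give $n_1\in[n_0,n_0+2L]$ with $|h(n_1)|\geq r^{-K}$. Since $g$ is polynomially bounded, it follows that
$$|g(n_1+j)|\geq r^{-K}\qquad(1\leq j\leq D).$$

For $n_0\leq n\leq n_1$, the recurrence and Lemma \ref{small} give $|u(n)|\leq r^K\max_{1\leq j\leq D}|u(n+j)|$. Applying this at most $2L+1$ times, we get
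$$|u(n_0)|\leq r^K\max_{1\leq j\leq D}|u(n_1+j)|.$$
So (\ref{goal}) holds for one of the points $n_1+j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
In case (a), isotope the grafted fibers into a collar of the gluing torus. Then $G$ is a chain of elementary grafts followed by a Seifert manifold with at least two boundary components. Apply Proposition \ref{elementary} to each graft, and \cite[Theorem 4.1]{DKM} to the Seifert manifold.

In case (b), cut $G$ into solid tori and copies of $P\times S^1$. Since $H^1(G;\Q)$ injects into $H^1(T;\Q)$, every torus in $G$ separates, and the pieces form a tree. The path from $T$ to $T'$ exhibits $G$ as a chain of cobordisms $X_i=(P\times S^1)\cup W_i$, where each $\partial W_i$ is connected.

Each $X_i$ is a rational homology cobordism. Indeed, suppose that $G=X\cup_{T_1}X'$ with $T\subset X$. The exact sequence of the triple $(G,X,T)$ gives $H_1(X',T_1;\Q)=0$. As the Euler characteristic vanishes, $H_*(X',T_1;\Q)=0$, and then $H_*(X,T;\Q)=0$.

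Filling one end of $X_i$ along the fiber therefore gives a rational homology solid torus. This manifold is the connected sum of a solid torus and the filling of $W_i$ along the fiber. So the latter is a rational homology sphere, and $X_i$ is an elementary graft. Apply Proposition \ref{elementary} to each $X_i$.

In both cases we take the product of the finitely many integers $N$ and the union of the sets $E$. The finitely many small values of $r$ are added to $E$.
\end{proof}

\section{Volume conjecture applications}

\begin{proof}[Proof of Corollary \ref{zero}]
By Theorem \ref{main}, $TV_r(M)$ is polynomially bounded above. It is also bounded below by a power of $r$ for all large $r\equiv3\pmod N$. Hence $LTV(M)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vc}]
After finitely many gluings, the upper bound of Theorem \ref{glue} holds for all odd $r$, and the lower bound holds for infinitely many. Since the limit exists for $M$, we get $LTV(M')=\Vol(M)$.

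It remains to see that each step preserves the simplicial volume. We may assume that $G$ is an elementary graft or a Seifert manifold with at least two boundary components. The gluing torus $T$ is incompressible in $G$. For a graft this holds because the fiber is rationally non-zero in $H_1(W)$, so $H_1(T;\Q)$ injects into $H_1(G;\Q)$.

We conclude as in \cite[Theorem 5.1]{DKM}. If $T$ is incompressible in $M$, additivity gives $\Vol(M')=\Vol(M)$. Otherwise $M$ is the connected sum of a solid torus and some $M_0$, while $M'$ is the connected sum of a graph manifold and $M_0$. Then both volumes equal $\Vol(M_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{knots}]
Cabling glues a Seifert manifold with two boundary components to the knot exterior. Connected sum with a knot $K'$ glues on $(P\times S^1)\cup W$, where $W$ is the exterior of $K'$ and the fiber is its meridian. The corresponding filling is $S^3$, so this is an elementary graft when $\Vol(W)=0$. The result follows from Corollary \ref{vc} and the figure-eight case \cite{DKY}.
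\end{proof}

\section{Other graph cobordisms}\label{last}

Suppose that $M$ and $G$ are both graph manifolds, and that $M'$ is obtained by gluing them along any number of tori. Theorem \ref{main} shows that $TV_r(M')$ and $TV_r(M)$ agree up to polynomial factors along a progression $r\equiv3\pmod N$. In this case no further hypothesis is needed.

When $M$ has hyperbolic pieces, our result is less complete. We do not know whether the set $E$ in Theorem \ref{glue} is needed; for Seifert $G$ it is not \cite{DKM}. The homological hypothesis enters through Lemma \ref{prime}. Without it, our argument cannot exclude that $Z_r(M)$ is concentrated on colors where $g$ vanishes. We also give no lower bound when all of $\partial G$ is glued to $M$. The examples of \cite{KMW} are of this last type.

\begin{pro}
Let $M'$ be obtained from $M$ by gluing an arbitrary graph manifold $G$ along tori that are incompressible in $G$. Are there a constant $K$ and infinitely many odd $r$ such that $TV_r(M')\geq r^{-K}TV_r(M)>0$?
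\end{pro}

\end{document}
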